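\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\ol}{\overline}
\newcommand{\git}{{/\!\!/}}
\newcommand{\rquot}{\mathbin{\mkern-6mu\fatslash}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
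\DeclareMathOperator{\diag}{diag}

\title{The Regular Quotient for Symmetric Pairs via Restricted Roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hameister and Morrissey's description of the regular quotient of a symmetric pair, under the same hypotheses on the characteristic. Their induction over Levi subgroups is replaced by a closed formula in the simple restricted roots of multiplicity one. The argument treats all reductive groups at once and does not use the classification of regular nilpotent orbits.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\theta$ be an involution of a connected reductive group $G$ over an algebraically closed field $k$, subject to the standard hypotheses recalled in Section \ref{sec:char}. Put $K=(G^\theta)^\circ$, and write $\fg=\fk\oplus\fp$ for the $(\pm1)$-eigenspace decomposition. A \emph{symmetric pair} $(G,\theta,H)$ consists of these data and a smooth closed subgroup $K\subset H\subset N_G(K)$. The Hitchin fibration of the pair is modeled on the map from $[\fp/H]$ to $\fc=\fp\git H$. A fiber of $\fp\to\fc$ may contain several regular $H$-orbits, so $[\fp^\reg/H]$ need not be a gerbe over $\fc$. It is a gerbe over the \emph{regular quotient} $\fp^\reg\rquot H$, which is obtained by removing all inertia. In other words, $\fp^\reg\rquot H$ is the quotient of $\fp^\reg$ by $H$ in fppf sheaves.

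This quotient was introduced by Garc\'ia-Prada and Pe\'on-Nieto \cite{GPPN}, belongs to a general framework of Morrissey and Ng\^o, and is used in \cite{HLM,Fruh}. Hameister and Morrissey showed that it is a scheme and described it as follows \cite[Theorem 1.2]{HM}.

\begin{thm}[See Section \ref{sec:explicit}]\label{thm:main}
Let $(G,\theta,H)$ be a symmetric pair.
\begin{enumerate}
\item If $G$ is simple and the pair is not isogenous to the split pair $(\SO_{4n},\SO_{2n}\times\SO_{2n})$, then
\[
\fp^\reg\rquot H\simeq \fc\coprod_{\fc\setminus Z}\fc
\]
for an explicit closed subset $Z\subset\fc$.
\item For that split pair, $\fp^\reg\rquot H$ is an explicit gluing of four copies of $\fc$.
\item The regular quotient for reductive $G$ is obtained from the simple case by a fiber product followed by a quotient by $\pi_0(H)$.
\end{enumerate}
\end{thm}

We deduce all three parts from one formula. Let a bar denote the image in the adjoint group $\ol G$, and put
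\[
N=(\ol G)^\theta,\qquad \Gamma=N/\ol H .
\]
Let $A$ be a maximal $\theta$-split torus, $\fa$ its Lie algebra, and $\pi\colon\fa\to\fc$ the natural finite map. Let $\Delta$ be a set of simple restricted roots, and $\Delta_1\subset\Delta$ the subset of those of multiplicity one. For $\alpha\in\Delta$, let $t_\alpha\in\ol A$ be the element on which $\alpha$ is $-1$ and the other simple roots are $1$. The $t_\alpha$ generate $\Gamma$, so a character $\epsilon\colon\Gamma\to\{\pm1\}$ is determined by the set
\[
S_\epsilon=\{\alpha\in\Delta\colon \epsilon(t_\alpha)=-1\}.
\]
Let $E$ be the group of characters with $S_\epsilon\subset\Delta_1$. For $S\subset\Delta$, put $\fa_S=\bigcap_{\alpha\in S}\ker d\alpha$.

\begin{thm}[See Section \ref{sec:centralizers}]\label{thm:formula}
For any symmetric pair, $\fp^\reg\rquot H$ is the scheme obtained from copies of $\fc$ indexed by $\Gamma$ by gluing the copies $\gamma$ and $\gamma'$ along the complement of
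\[
\bigcup_{\epsilon\in E,\ \epsilon(\gamma)\neq\epsilon(\gamma')}\pi(\fa_{S_\epsilon}).
\]
This identification is $\Gm$-equivariant and commutes with the maps to $\fc$.
\end{thm}

The sets $S_\epsilon$ lie in the kernel of the Cartan matrix modulo $2$. For a connected diagram this kernel has at most two elements, except in type $D_{2n}$, where it has four. This accounts for the first two cases of Theorem \ref{thm:main}.

Our starting point is taken from \cite[\S3.3 and \S3.4.2]{HM}: Kostant--Rallis sections are charts for the regular quotient, and the components of regular centralizers govern the gluing. From there, \cite{HM} reduces to simple groups and then to Levi subgroups. It applies the classification of regular nilpotent $K$-orbits of Sekiguchi \cite{Sek} and Levy \cite{Levy} to each Levi subgroup, and the action of a component group on these orbits is then worked out pair by pair. Here those steps are replaced by a direct computation of the image in $\Gamma$ of a regular centralizer (Theorem \ref{thm:stab}). Explicit elements bound the image from below, and one calculation in $\fsl_2$ bounds it from above. No representability theorem for quotients or rigidifications is needed.

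The lower bound uses Jacobi elements, which are familiar from Kostant's work on the Toda lattice \cite{Kos}. Sparling \cite{Spa} has recently used a Jacobi family for split pairs, with a different aim. The dense orbit in the proof of Lemma \ref{lem:jacobi} is an algebraic analogue of Kostant's theorem that the centralizer of $\fa$ in a maximal compact subgroup is transitive on the spheres of positive dimension in restricted root spaces. For the nilpotent fiber of a split pair, the count by the Cartan matrix amounts to Levy's count by the center modulo squares \cite{Levy}.

\section{Background on Symmetric Pairs}

This section collects the standard results that we use.

\subsection{Hypotheses on the Characteristic}\label{sec:char}

As in \cite[\S2.1]{HM}, we assume that $p=\operatorname{char}k$ is zero or an odd good prime, that $\fg$ has a nondegenerate invariant symmetric form $B$, and that some \'etale central cover of $G$ has simply connected derived group. The cover can be chosen so that $\theta$ lifts to it. Indeed, if $Q^\vee\subset X_*$ are the coroot and cocharacter lattices, take the cover with lattice $Q^\vee+dX_*$, where $d$ is the order of the torsion in $X_*/Q^\vee$. The results of \cite{Levy} therefore apply to $\fg$. In particular, we may take $B$ to be $\theta$-invariant \cite[\S3]{Levy}. The adjoint group $\ol G$ will always act on $\fg$, rather than on its own Lie algebra.

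\subsection{Restricted Roots}

Let $\Phi_r$ be the possibly nonreduced system of roots of $A$ in $\fg$, with Weyl group $W_\fa$ and root spaces $\fg_\beta$. It is irreducible when $G$ is simple and $\theta\ne1$. We have $\theta\fg_\beta=\fg_{-\beta}$, and $\Delta$ is a basis of $X^*(\ol A)$. Hence the $t_\alpha$ form a basis of the $2$-torsion subgroup $\ol A[2]$. We grade $\fg=\bigoplus\fg(i)$ by the height of restricted roots, so that
\[
\fg(0)=\Lie C_G(A),\qquad \fg(0)\cap\fp=\fa,\qquad \fg(1)=\bigoplus_{\beta\in\Delta}\fg_\beta .
\]

\begin{prop}[\cite{Vust,Rich}]\label{prop:structure}
For any connected reductive group with an involution, in characteristic different from $2$, the following hold.
\begin{enumerate}[(a)]
\item $G^\theta=K\cdot A[2]$.
\item $C_G(A)=M\cdot A$ with $M=C_K(A)^\circ$, and every element of $W_\fa$ has a representative in $K$.
\item The images of $K$ and $N_G(K)$ in $\ol G$ are $N^\circ$ and $N$.
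\end{enumerate}
\end{prop}

Applying (a) to $\ol G$, we see that $\ol H$ is normal in $N$ and that $\Gamma$ is an elementary abelian $2$-group generated by the $t_\alpha$.

For $I\subset\Delta$, let $\fa_I^\circ$ be the set of $s\in\fa$ such that $\{\beta\in\Phi_r\colon d\beta(s)=0\}=\Phi_r\cap\Z I$.

\begin{lem}\label{lem:strata}
The subspace $\fa_I$ has codimension $|I|$, and $\fa_I^\circ$ is dense in it. Every $s\in\fa$ is $W_\fa$-conjugate to a point of some $\fa_I^\circ$, and $C_G(s)$ is connected and reductive.
\end{lem}

\begin{proof}
This is familiar in characteristic zero; we recall why it holds for $p>0$. Under our hypotheses the differentials of the simple roots of $G$ are independent. So $\fa\to\Lie\ol A$ is onto, and the $d\alpha$ for $\alpha\in\Delta$ are independent. Moreover, $p$ is good for $\Phi_r$. Indeed, a coefficient of a restricted root is either a coefficient of a root of $G$, or the sum of the coefficients at two nodes exchanged by a diagram automorphism. Such a sum is at most $2$ in types $A$ and $D$, and at most $4$ in type $E_6$. Hence no root outside $\Z I$ vanishes identically on $\fa_I$. Goodness also implies that the roots vanishing at $s$ form a rationally closed subsystem \cite[I.4]{SS}, which is therefore conjugate to some $\Phi_r\cap\Z I$ \cite[VI.1.7]{Bou}. For the last assertion, see \cite[\S3]{St}.
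\end{proof}

Call $S\subset\Delta$ \emph{even} if $\sum_{\alpha\in S}\langle\alpha,\beta^\vee\rangle$ is even for all $\beta\in\Delta$. The even subsets form the kernel of the Cartan matrix modulo $2$, and evenness can be tested on each connected component of $\Delta$. The nonempty even subsets of the connected diagrams are listed below, in the numbering of \cite{Bou}.
\begin{equation}\label{eq:table}
\begin{array}{l|l}
A_r\ (r\text{ odd}),\ B_r,\ BC_r & \{\alpha_i\colon i\text{ odd}\}\\
C_r & \{\alpha_r\}\\
D_r\ (r\text{ odd}) & \{\alpha_{r-1},\alpha_r\}\\
D_r\ (r\text{ even}) & \{\alpha_{r-1},\alpha_r\},\ \{\alpha_1,\alpha_3,\dots,\alpha_{r-3},\alpha_{r-1}\},\ \{\alpha_1,\alpha_3,\dots,\alpha_{r-3},\alpha_r\}\\
E_7 & \{\alpha_2,\alpha_5,\alpha_7\}
\end{array}
\end{equation}
The other Cartan matrices have odd determinant. Note that an even subset never contains two adjacent nodes.

\subsection{Kostant--Rallis Theory}

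An element of $\fp$ is \emph{regular} if its centralizer in $K$ has minimal dimension. We write $\chi\colon\fp\to\fc$ for the quotient map, and $\fz_\fg(x)$, $\fz_\fp(x)$ for centralizers. The next theorem is due to Kostant and Rallis \cite{KR} in characteristic zero and to Levy \cite{Levy} in good characteristic.

\begin{thm}\label{thm:KR}
\leavevmode
\begin{enumerate}[(a)]
\item We have $k[\fp]^N=k[\fp]^K$, and restriction identifies this ring with the polynomial ring $k[\fa]^{W_\fa}$. For $x\in\fp$ and $s\in\fa$, we have $\chi(x)=\pi(s)$ if and only if the semisimple part of $x$ is $K$-conjugate to $s$.
\item For $x\in\fp$ we have $\dim\fz_\fg(x)\geq\dim\fg(0)$ and $\dim\fz_\fp(x)\geq\dim\fa$. Each is an equality if and only if $x$ is regular.
\item The map $\fp^\reg\to\fc$ has a section $\kappa$, and each of its fibers is a single $N$-orbit.
\item The group $C_G(A)$ has a dense orbit in $\fg(1)$, whose elements $e$ satisfy $\dim\fz_\fg(e)=\dim\fg(0)$.
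\end{enumerate}
\end{thm}

Parts (a) and (b) are in \cite[\S4]{Levy}, and (c) is in \cite[\S6]{Levy}. Part (d) is the basic property of principal $\fsl_2$-triples that underlies (c). In \cite[\S5]{Levy} it reads as follows: a cocharacter associated to a regular nilpotent element of $\fp$ is $G$-conjugate to the cocharacter of $A\cap G^{\mathrm{der}}$ that pairs to $2$ with every $\alpha\in\Delta$. This gives (d), since a nilpotent element has a dense orbit in the weight $2$ space of an associated cocharacter, under the centralizer of that cocharacter \cite[\S5]{Jan}.

Theorem \ref{thm:KR} does not say how an $N$-orbit breaks up into $H$-orbits. That is the subject of the next section.

\section{The Regular Quotient}

\subsection{Gluing Kostant--Rallis Sections}

For $c\in\fc(k)$, let $\Gamma_c\subset\Gamma$ be the image of the stabilizer $N_x$ of a regular element $x$ over $c$. It does not depend on $x$, by Theorem \ref{thm:KR}(c) and the commutativity of $\Gamma$. The following is a form of the gluing description in \cite[\S3.3 and \S3.4.2]{HM}.

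\begin{prop}\label{prop:glue}
The sets $U_\gamma=\{c\colon\gamma\in\Gamma_c\}$ are open in $\fc$. The sheaf $\fp^\reg\rquot H$ is represented, $\Gm$-equivariantly, by the scheme obtained from copies of $\fc$ indexed by $\Gamma$ by gluing the copies $\gamma$ and $\gamma'$ along $U_{\gamma\gamma'}$.
\end{prop}

\begin{proof}
Translating $\kappa$ by a lift of $\gamma$ to $N$ gives a section $\kappa_\gamma$. Let $x=\kappa_\gamma(c)$. The orthogonal of $[\fk,x]$ in $\fp$ is $\fz_\fp(x)$, so $[\fk,x]$ has codimension $\dim\fc$. It is killed by $d\chi_x$, and is therefore complementary to the tangent space of the section. Hence
\[
H\times\fc\to\fp^\reg,\qquad (h,c)\mapsto h\cdot\kappa_\gamma(c)
\]
is smooth. Its image $\fp_\gamma$ is open and $H$-stable, and the $\fp_\gamma$ cover $\fp^\reg$ by Theorem \ref{thm:KR}(c).

By smoothness, any scheme-valued point $y$ of $\fp_\gamma$ is \'etale locally $H$-conjugate to $\kappa_\gamma(\chi(y))$. Thus $\chi$ identifies the quotient sheaf $\fp_\gamma/H$ with $\fc$. These quotients form an open cover of $\fp^\reg\rquot H$, which is therefore a scheme. The charts $\gamma$ and $\gamma'$ meet over the open set $\kappa_\gamma^{-1}(\fp_{\gamma'})$. This is the set of $c$ for which $\kappa_\gamma(c)$ and $\kappa_{\gamma'}(c)$ are $H$-conjugate, namely $U_{\gamma\gamma'}$.

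For equivariance, it suffices to see that each $\fp_\gamma$ is stable under scaling. The nonzero multiples of a regular element $x$ all have the same stabilizer in $N$. So the open sets $\{t\in\Gm\colon tx\in\fp_\gamma\}$ are pairwise equal or disjoint. They cover the connected variety $\Gm$, so each is empty or everything.
\end{proof}

\subsection{Components of Regular Centralizers}\label{sec:centralizers}

It remains to compute $\Gamma_c$.

\begin{lem}\label{lem:even}
For every character $\epsilon$ of $\Gamma$, the set $S_\epsilon$ is even.
\end{lem}

\begin{proof}
On $\ol A[2]$ we have $\epsilon=\prod_{\alpha\in S_\epsilon}\alpha$. For $\beta\in\Delta$, the reflection in $\beta$ is realized in $K$ and sends $t_\beta$ to $t_\beta\cdot\beta^\vee(-1)$. Hence $\epsilon(\beta^\vee(-1))=1$, which is the claim.
\end{proof}

\begin{lem}\label{lem:jacobi}
If $\alpha\in\Delta\setminus\Delta_1$, then $t_\alpha\in\Gamma_c$ for every $c$.
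\end{lem}

\begin{proof}
For $\beta\in\Delta$, the quadratic form $q(v)=B(v,\theta v)$ on $\fg_\beta$ is nondegenerate and $M$-invariant. Choose $e=\sum_{\beta\in\Delta}e_\beta$ in the dense orbit of Theorem \ref{thm:KR}(d), with all $q(e_\beta)\neq0$. Put
\[
Y=\prod_{\beta\in\Delta_1}\{e_\beta\}\times\prod_{\beta\in\Delta\setminus\Delta_1}\{v\in\fg_\beta\colon q(v)=q(e_\beta)\}\ \subset\ \fg(1).
\]
This variety is irreducible of dimension $\dim\fg(1)-|\Delta|$. It is stable under the connected group $M$, and under $t_\alpha$ because $\alpha\notin\Delta_1$. Since $MA\cdot e$ is dense in $\fg(1)$ and $\dim\ol A=|\Delta|$, the orbit $M\cdot e$ is dense in $Y$. Then $t_\alpha M\cdot e=M\cdot t_\alpha e$ is dense too, so $t_\alpha e=me$ for some $m\in M$. The element $g=\ol m^{\,-1}t_\alpha\in N$ has the same class in $\Gamma$ as $t_\alpha$, and it fixes $e$, $\theta e$ and every point of $\fa$. It therefore fixes all the \emph{Jacobi elements}
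\[
x_a=e+a-\theta e\in\fp,\qquad a\in\fa .
\]
It now suffices to show that these are regular and meet every fiber of $\chi$.

If $y$ commutes with $x_a$, then the component of $y$ of highest degree commutes with $e$. Hence $\dim\fz_\fg(x_a)\leq\dim\fz_\fg(e)=\dim\fg(0)$, and $x_a$ is regular.

Let $f_i$ be homogeneous generators of $k[\fp]^K$. The top degree part of the polynomial $a\mapsto f_i(x_a)$ is $f_i|_\fa$. As $k[\fa]$ is finite over the algebra generated by the $f_i|_\fa$, induction on the degree shows that it is finite over the algebra generated by the $f_i(x_a)$. So $a\mapsto\chi(x_a)$ is a finite map $\fa\to\fc$ between affine spaces of the same dimension, and it is surjective.
\end{proof}

We will use the following observation about roots of multiplicity one. Fix a maximal torus $T\supset A$; it is $\theta$-stable. If $\dim\fg_\alpha=1$, then a unique root $\tilde\alpha$ of $T$ restricts to $\alpha$. Since $-\theta\tilde\alpha$ also restricts to $\alpha$, we have
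\begin{equation}\label{eq:real}
\theta\tilde\alpha=-\tilde\alpha .
\end{equation}
Thus $\tilde\alpha^\vee$ takes values in $A$, and is the coroot $\alpha^\vee$. In particular $2\alpha\notin\Phi_r$, since a root of $T$ cannot pair to $4$ with $\tilde\alpha^\vee$.

\begin{thm}\label{thm:stab}
Let $s\in\fa_I^\circ$ and $c=\pi(s)$. For a character $\epsilon$ of $\Gamma$, the following are equivalent:
\begin{enumerate}[(a)]
\item $\epsilon$ is trivial on $\Gamma_c$;
\item $S_\epsilon\subset I\cap\Delta_1$;
\item $\epsilon\in E$ and $c\in\pi(\fa_{S_\epsilon})$.
\end{enumerate}
In particular, $\Gamma_c$ is generated by the $t_\alpha$ with $\alpha\notin I\cap\Delta_1$.
\end{thm}

\begin{proof}
Choose a regular element over $c$ with semisimple part $s$. It lies in
\[
\fz_\fg(s)=\fg(0)\oplus\bigoplus_{\beta\in\Phi_r\cap\Z I}\fg_\beta,
\]
on which $t_\alpha$ acts trivially for $\alpha\notin I$. So $t_\alpha\in\Gamma_c$ for $\alpha\notin I$. With Lemma \ref{lem:jacobi}, this shows that (a) implies (b). Clearly (b) implies (c).

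Assume (c), and write $S=S_\epsilon$. The locus where (a) holds is the complement of $\bigcup_{\epsilon(\gamma)=-1}U_\gamma$, so it is closed. We may therefore assume that $c=\pi(s)$ with $s\in\fa_S^\circ$. Let $L$ be the image of $C_G(s)$ in $\ol G$. It is connected, reductive and $\theta$-stable, and it contains $\ol A$.

By Lemma \ref{lem:even}, no two nodes of $S$ are adjacent. Since roots have connected support and $2\alpha\notin\Phi_r$ for $\alpha\in S$, we get $\Phi_r\cap\Z S=\pm S$. So for $\alpha\in S$, every root of $C_G(s)$ other than $\pm\tilde\alpha$ pairs to zero with $\tilde\alpha^\vee=\alpha^\vee$. That is, $\pm\tilde\alpha$ are the roots of a simple factor of $C_G(s)$. Its Lie algebra $\fs_\alpha\simeq\fsl_2$ is stable under $L$ and $\theta$, and
\[
\fz_\fp(s)=\fa_S\oplus\bigoplus_{\alpha\in S}(\fs_\alpha\cap\fp).
\]
As $\theta$ is a nontrivial involution of $\fs_\alpha$, there is a standard basis $y_\alpha,h_\alpha,y'_\alpha$ of $\fs_\alpha$ with $h_\alpha\in\fk$ and $y_\alpha,y'_\alpha\in\fp$, where $[h_\alpha,y_\alpha]=2y_\alpha$. Put $x=s+\sum_{\alpha\in S}y_\alpha$. Then $\fz_\fp(x)=\fa_S\oplus\bigoplus ky_\alpha$ has dimension $\dim\fa$, so $x$ is a regular element over $c$.

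The group $L^\theta$ acts on the line $\fs_\alpha\cap\fk=kh_\alpha$ by a character $\eta_\alpha$. This character takes values in $\{\pm1\}$, because the eigenvalues of $h_\alpha$ on $\fs_\alpha$ are preserved. The line is spanned by $v+\theta v$ for $0\ne v\in\fg_\alpha$, so $\eta_\alpha=\alpha$ on $\ol A[2]$. Thus $\epsilon$ and $\prod_{\alpha\in S}\eta_\alpha$ agree on $\ol A[2]$, and both are trivial on $(L^\theta)^\circ$. By Proposition \ref{prop:structure}(a) for $L$,
\[
\epsilon|_{L^\theta}=\prod_{\alpha\in S}\eta_\alpha .
\]
Now let $g\in N_x$. It fixes both Jordan components of $x$, so it lies in $L^\theta$ and fixes each $y_\alpha$. Applying $g$ to $[h_\alpha,y_\alpha]=2y_\alpha$ gives $\eta_\alpha(g)=1$. Hence $\epsilon(g)=1$, which proves (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
We have $c\notin U_{\gamma\gamma'}$ if and only if some character that is trivial on $\Gamma_c$ separates $\gamma$ from $\gamma'$. By Lemma \ref{lem:strata} and Theorem \ref{thm:stab}, the characters trivial on $\Gamma_c$ are the $\epsilon\in E$ with $c\in\pi(\fa_{S_\epsilon})$. Now apply Proposition \ref{prop:glue}.
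\end{proof}

\subsection{Explicit Form of the Regular Quotient}\label{sec:explicit}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In Theorem \ref{thm:formula}, two charts coincide exactly when no $\epsilon\in E$ separates them. So there are $|E|$ distinct charts. If $E$ is trivial, the regular quotient is $\fc$, and (1) holds with $Z=\emptyset$. If $E=\{1,\epsilon\}$, then (1) holds with $Z=\pi(\fa_{S_\epsilon})$.

\emph{Simple groups with $\Delta$ not of type $D_{2n}$.} By \eqref{eq:table} there is at most one nonempty even subset $S\subset\Delta$, so $|\Gamma|\leq2$ by Lemma \ref{lem:even}. Hence (1) holds with
\begin{equation}\label{eq:Z}
Z=\begin{cases}\pi(\fa_S)&\text{if }\ol H\neq N\text{ and }S\subset\Delta_1,\\ \emptyset&\text{otherwise.}\end{cases}
\end{equation}

\emph{Simple groups with $\Delta$ of type $D_{2n}$, $n\geq2$.} If $\Delta_1=\emptyset$, then $E$ is trivial. Otherwise all restricted roots have multiplicity one, since they are $W_\fa$-conjugate. By \eqref{eq:real}, every root of $T$ is then fixed or negated by $\theta$. Roots of the two kinds are orthogonal and $G$ is simple, so all are negated. Thus $\theta$ is split and $G$ has type $D_{2n}$.

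We may then take $\ol G=\mathrm{PSO}_{4n}$, with $\theta$ given by conjugation by $\diag(1_{2n},-1_{2n})$. Let $\rho\in\mathrm O_{2n}$ be a reflection. The matrices
\[
\begin{pmatrix}\rho&0\\0&\rho\end{pmatrix},\qquad\begin{pmatrix}0&1_{2n}\\1_{2n}&0\end{pmatrix}
\]
generate a subgroup of $N$ of order $4$ that meets $\ol K$ trivially. By Lemma \ref{lem:even}, $N/\ol K$ has order exactly $4$, and its nontrivial characters correspond to the three sets in \eqref{eq:table}. In the usual coordinates $\delta_1,\dots,\delta_{2n}$ on $\fa$, their loci $\pi(\fa_S)$ are
\begin{align*}
Z_0&=\pi\{\delta_{2n-1}=\delta_{2n}=0\},\\
Z_\pm&=\pi\{\delta_1=\delta_2,\ \dots,\ \delta_{2n-3}=\delta_{2n-2},\ \delta_{2n-1}=\pm\delta_{2n}\}.
\end{align*}
If $\ol H\neq\ol K$, then at most one of these characters is trivial on $\ol H$. In that case (1) holds with $Z$ equal to its locus, or with $Z=\emptyset$ if there is none. If $\ol H=\ol K$, the pair is isogenous to $(\SO_{4n},\SO_{2n}\times\SO_{2n})$ and there are four sheets. For any two of them, exactly one nontrivial character takes the same value on both. The two sheets are glued along the complement of the union of the loci of the other two characters. This proves (1) and (2).

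\emph{Reductive groups.} Write $\ol G=\prod G_i$, where each $G_i$ is either a $\theta$-stable simple factor or a pair of simple factors exchanged by $\theta$. Suppose first that $H=K$. Then $\Gamma=\prod\Gamma_i$ with $\Gamma_i=\pi_0(G_i^\theta)$. Each $t_\alpha$ lies in one factor, so Theorem \ref{thm:stab} gives $\Gamma_c=\prod(\Gamma_c\cap\Gamma_i)$. By Proposition \ref{prop:glue},
\[
\fp^\reg\rquot K\simeq Q_1\times_\fc\dots\times_\fc Q_m,
\]
where $Q_i$ is glued from copies of $\fc$ by the rule of Theorem \ref{thm:formula} for $\Gamma_i$. For an exchanged pair all multiplicities equal $2$, so $Q_i=\fc$. For simple $G_i$, the gluing is the one described above. When $\fg$ is the direct sum of its center $\fz$ and the $\Lie G_i$, as in characteristic zero, the formula becomes $\fp^\reg\rquot K\simeq(\fz\cap\fp)\times\prod_i(\fp_i^\reg\rquot K_i)$.

For general $H$, the groups $H^\circ$ and $K$ have the same image in $\ol G$. Taking the sheaf quotient in stages gives $\fp^\reg\rquot H\simeq(\fp^\reg\rquot K)/\pi_0(H)$, where $\pi_0(H)$ permutes the charts by translation through $\ol H/\ol K$. This proves (3).
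\end{proof}

\begin{rem}
The inductive rule of \cite[\S3.4]{HM} describes the same set $Z$. For $s\in\fa$ and nilpotent $y\in\fz_\fp(s)$, Theorem \ref{thm:KR}(b) shows that $s+y$ is regular in $\fp$ if and only if $y$ is regular in $\fz_\fp(s)$. By the Jordan decomposition, the regular $H$-orbits over $\pi(s)$ therefore correspond to the regular nilpotent $C_H(s)$-orbits in $\fz_\fp(s)$. So $\pi(s)\in Z$ exactly when the descendant at $s$ has two such orbits. Theorem \ref{thm:stab} evaluates this count: for $s\in\fa_I^\circ$, it is the number of $\epsilon\in E$ with $S_\epsilon\subset I$.
\end{rem}

\subsection{Examples}

We take $H=K$ throughout.

\begin{ex}
For $\SO_{2n}\subset\SL_{2n}$, the diagram $\Delta=\Delta_1$ has type $A_{2n-1}$, and a reflection gives an element of $N\setminus\ol K$. By \eqref{eq:Z}, the set $Z$ consists of the characteristic polynomials that are squares.
\end{ex}

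\begin{ex}
For $\GL_n\times\GL_n\subset\GL_{2n}$, the diagram has type $C_n$ and $\Delta_1=\{\alpha_n\}$. Exchanging the two blocks gives an element of $N\setminus\ol K$. So $Z$ is the divisor on which the determinant vanishes.
\end{ex}

\begin{ex}
For $\SO_a\times\SO_b\subset\SO_{a+b}$ with $0<a<b$, the diagram has type $B_a$. Long roots have multiplicity $1$ and short roots have multiplicity $b-a$. So $S=\{\alpha_1,\alpha_3,\dots\}$ lies in $\Delta_1$ if and only if $a$ is even or $b=a+1$. In these cases, a pair of reflections gives an element of $N\setminus\ol K$, and $Z$ has codimension $\lceil a/2\rceil$. Otherwise $Z$ is empty. The split pairs with $a\geq3$ odd are missing from the list reproduced in \cite[\S2.6]{HM}; Levy's count for split involutions confirms that they have two regular nilpotent orbits.
\end{ex}

\begin{ex}
For the split pair of type $D_{2n}$, the locus $Z_0$ has codimension $2$ and the loci $Z_\pm$ have codimension $n$. A fiber of $\fp^\reg\rquot K\to\fc$ has one, two or four points according as its base point lies on none, one or all of the three. By Theorem \ref{thm:stab}, the last case occurs exactly over $\pi(\fa_I)$ with $I=\{\alpha_1,\alpha_3,\dots,\alpha_{2n-1},\alpha_{2n}\}$. This set $I$ is the minimal Satake diagram found in \cite[\S3.5]{HM}. The four-sheeted locus thus has codimension $n+1$, rather than $n$ as stated there.
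\end{ex}

\end{document}
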